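\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cp}{M\rtimes_\alpha G}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\spn}{\mathrm{span}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\begin{center}
{\LARGE AN ELEMENTARY PROOF OF THE BIMODULE\\[6pt]
THEOREM FOR CROSSED PRODUCTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Let a discrete group $G$ act on a factor $M$ by outer automorphisms. Cameron and Smith proved that the Bures closed $M$-bimodules in $\cp$ correspond to the subsets of $G$, and that there are no further $w^*$-closed ones if $G$ has the approximation property. We give a short proof, with no restriction on the type or size of $M$ or on the cardinality of $G$. The averaging theorem of Christensen and Sinclair, on which the original proof rests, is replaced by minimizing the norm of one matrix column and applying the Pythagorean theorem. We also obtain Cameron and Smith's version of Mercer's extension theorem for crossed products without using norming subalgebras or C$^*$-envelopes.
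\end{abstract}

\noindent Key Words:\qquad factor, crossed product, bimodule, Bures topology

\medskip
\noindent AMS Classification: 46L10, 46L55

\section{Introduction}\label{sec1}

An outer action of a discrete group $G$ on a factor $M$ has a Galois theory, in which the von Neumann algebras between $M$ and $\cp$ correspond to the subgroups of $G$. This goes back to Choda \cite{Cho}, who assumed the existence of conditional expectations, and to Izumi, Longo and Popa \cite{ILP}, who assumed separability instead. Cameron and Smith \cite{CaS1} extended the correspondence to bimodules over an arbitrary factor. They showed that
\[
S\mapsto X_S:=\overline{\spn}^{B}\{mg:m\in M,\ g\in S\}
\]
is a bijection from the subsets of $G$ onto the $M$-bimodules that are closed in the topology of Bures \cite{Bur}. They also showed that every $w^*$-closed $M$-bimodule has this form when $G$ has the approximation property ($AP$) of Haagerup and Kraus \cite{HK}. Our purpose is to give an elementary proof of their theorem.

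The difficulty lies in one step. If a $w^*$-closed bimodule contains an element with a nonzero Fourier coefficient at $g$, then it must be shown to contain $g$ itself. After a translation, this means finding a nonzero element of the bimodule that commutes with $M$. For a finite factor, one takes the element of least $\|\cdot\|_2$-norm in the closed convex hull of a unitary orbit. For a general factor, both \cite{CaS1} and its sequel \cite{CaS2} use the projection of Christensen and Sinclair \cite{ChS} from completely bounded maps onto module maps, together with its description as a limit of averages.

Later averaging theorems offer other ways to take this step when $M$ is $\sigma$-finite. Marrakchi \cite{Mar} proved the weak relative Dixmier property for inclusions with expectation, using the structure theory of type III factors. Zhou \cite{Zho} has recently given a much more direct proof, based on the Ces\`aro means of a map $x\mapsto\sum_k y_kxy_k^*$. The coefficients $y_k$ must first be constructed so that they generate $M$ and the map preserves a faithful normal state. This is done for separable preduals, and the $\sigma$-finite case is then reached by approximation.

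The argument given here needs no averaging theorem, invariant state or reduction to special cases. We regard elements of $\cp$ as matrices indexed by $G$. Among the elements of the bimodule that lie in a fixed ball and have $e$-coefficient $1$, we choose one whose $e$-th column has least norm. If it failed to commute with a projection of $M$, then by the Pythagorean theorem some corner of it would have a shorter column. Copying that corner along the diagonal would then contradict minimality.

Several of the ingredients have a history. Minimality arguments for norms on sets invariant under averaging appear in \cite{ChS}, and reducing norms by cutting to a corner is the theme of Connes's characterization of proper outerness \cite[Theorem 1.2.1]{Con}. The copying operation is used in \cite{CaS1} to normalize a Fourier coefficient before the averaging begins. Our contribution is the observation that this operation already suffices, provided that the quantity minimized is the norm of a column.

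Sections \ref{sec2} and \ref{sec3} contain the standard facts that we need about Fourier series and the Bures topology, with their short proofs. The minimization is Lemma \ref{lem:min}, and the bimodule theorem \cite[Theorem 4.4]{CaS1} follows as Theorem \ref{thm:main}. Section \ref{sec5} is an application, giving a direct proof of the extension theorem \cite[Theorem 6.3]{CaS1}. No result of \cite{CaS1} is assumed. We do not discuss the parts of that paper concerning regular inclusions and single generation.

\section{Fourier series}\label{sec2}

Throughout, $M\subseteq B(H)$ is a factor and $\alpha$ is an action of a discrete group $G$ on $M$, with $\alpha_g$ outer for $g\ne e$. The crossed product $N=\cp$ is generated on $\HH=H\otimes\ell^2(G)$ by the copies of $M$ and $G$ given by
\[
m(\xi\otimes\delta_t)=\alpha_{t^{-1}}(m)\xi\otimes\delta_t,\qquad
g(\xi\otimes\delta_t)=\xi\otimes\delta_{gt},
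\]
so that $gm=\alpha_g(m)g$. Let $P_t$ be the projection onto $H\otimes\delta_t$, and put $P=P_e$. These projections commute with $M$, and $m\mapsto mP$ is faithful on $M$. The canonical faithful normal conditional expectation $E:N\to M$ is determined by
\begin{equation}\label{eq:E}
PxP=E(x)P,\qquad x\in N.
\end{equation}

The Fourier coefficients of $x\in N$ are $x_g=E(xg^{-1})$. They determine $x$, since
\begin{equation}\label{eq:matrix}
P_{gt}\,x\,P_t=x_g\,g\,P_t,\qquad g,t\in G.
\end{equation}
This identity is clear for $x=mh$ with $m\in M$ and $h\in G$, and it extends by linearity and $w^*$-continuity.

If $x$ commutes with $M$, then $mx_g=x_g\alpha_g(m)$ for $m\in M$. Thus $x_g^*x_g$ and $x_gx_g^*$ are central, so $x_g$ is a scalar multiple of a unitary, and outerness forces $x_g=0$ for $g\ne e$. Hence
\begin{equation}\label{eq:irr}
M'\cap N=\mathbb{C}1.
\end{equation}

We next recall the definition of the $AP$. For a function $f$ on $G$, let $S_f$ multiply the $(s,t)$-entry of an operator matrix on $\HH$ by $f(st^{-1})$. The space $M_0A(G)$ of completely bounded multipliers of the Fourier algebra consists of those $f$ for which $S_f$ is a bounded map on $B(\HH)$, with norm $\|S_f\|$ \cite{BF}. Its predual $Q(G)$ is the norm closed span of the point evaluations in $M_0A(G)^*$. The group $G$ has the $AP$ if some net $(f_\gamma)$ of finitely supported functions converges to $1$ in the topology $\sigma(M_0A(G),Q(G))$ \cite{HK}. The following consequence is well known; see \cite{HK}, \cite[Lemma 2.1]{CaS1} and \cite{CN}.

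\begin{lem}\label{lem:AP}
If $G$ has the $AP$ and $(f_\gamma)$ is a net as above, then $\sum_gf_\gamma(g)x_gg\to x$ in the $w^*$-topology for each $x\in N$.
\end{lem}

\begin{proof}
For $\omega\in B(\HH)_*$, the functional $\psi_\omega(f)=\omega(S_f(x))$ on $M_0A(G)$ has norm at most $\|\omega\|\|x\|$. If $\omega=\langle\,\cdot\,\xi,\eta\rangle$ with $\xi\in P_t\HH$ and $\eta\in P_s\HH$, then $\psi_\omega$ is a multiple of evaluation at $st^{-1}$. Such functionals $\omega$ span a norm dense subspace of $B(\HH)_*$, so $\psi_\omega\in Q(G)$ for every $\omega$. Therefore $S_{f_\gamma}(x)\to x$ in the $w^*$-topology. By \eqref{eq:matrix}, $S_{f_\gamma}(x)=\sum_gf_\gamma(g)x_gg$.
\end{proof}

\section{The Bures topology}\label{sec3}

The seminorms $x\mapsto\phi(E(x^*x))^{1/2}$, for normal states $\phi$ on $M$, define the \emph{Bures topology} or \emph{$B$-topology} on $N$. The first part of the next lemma rests on a comparison of topologies noted in \cite[Section 2]{CaS2}. The second is essentially Mercer's theorem on the convergence of Fourier series \cite{Mer0}.

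\begin{lem}\label{lem:B}
\begin{itemize}
\item[\rm(i)] Every $B$-closed subspace of $N$ is $w^*$-closed.
\item[\rm(ii)] For $S\subseteq G$, we have $X_S=\{x\in N:x_g=0\text{ for all }g\notin S\}$. In particular, $X_S$ is an $M$-bimodule and $X_S\cap G=S$.
\end{itemize}
\end{lem}

\begin{proof}
(i)\quad Each $\phi\circ E$ is a normal state, so a $B$-closed set is $\sigma$-strongly closed. The $\sigma$-strong and $w^*$-topologies have the same continuous linear functionals \cite[Theorem II.2.6]{Tak}, and hence the same closed subspaces.

\medskip
\noindent(ii)\quad Inserting $\sum_gP_g=1$ in the middle of $Px^*xP$ and using \eqref{eq:matrix} gives Parseval's identity
\begin{equation}\label{eq:Parseval}
\phi(E(x^*x))=\sum_{g\in G}\phi(\alpha_{g^{-1}}(x_g^*x_g))
\end{equation}
for every normal state $\phi$ on $M$. Each term is at most the sum, so each subspace $\{x:x_g=0\}$ is $B$-closed. The tails of the sum tend to $0$, so the finite partial sums of $\sum_gx_gg$ converge to $x$ in the $B$-topology. These two facts give the two inclusions.
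\end{proof}

\section{Closed bimodules}\label{sec4}

The following lemma is the substance of the proof. For the bimodule theorem we need only the case in which $T$ is the restriction of $E$. The general case has the same proof and will be used in Section \ref{sec5}.

\begin{lem}\label{lem:min}
Let $X\subseteq N$ be a $w^*$-closed $M$-bimodule and let $T:X\to M$ be a nonzero $w^*$-continuous $M$-bimodule map. Then there exists $y\in X\cap M'$ with $T(y)=1$.
\end{lem}

\begin{proof}
Let $q\in M$ be a nonzero projection. Since $M$ is a factor, comparison of projections and maximality give partial isometries $v_i\in M$ with $v_iv_i^*\le q$ and $\sum_iv_i^*v_i=1$. Put
\[
\Phi_q(z)=\sum_iv_i^*zv_i,\qquad z\in B(\HH).
\]
This sum is block diagonal with respect to the projections $v_i^*v_i$. It therefore converges in the $w^*$-topology, and
\begin{equation}\label{eq:corner}
\|\Phi_q(z)\|\le\|qzq\|.
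\end{equation}
Moreover $\Phi_q$ maps $X$ into $X$, commutes with $T$, and satisfies $\Phi_q(q)=\Phi_q(1)=1$.

The range of $T$ is a nonzero ideal of $M$, so by spectral theory it contains a nonzero projection $q_0=T(x)$. The $w^*$-compact set
\[
K=\{y\in X:\ T(y)=1,\ \|y\|\le\|x\|\}
\]
contains $\Phi_{q_0}(x)$ and is invariant under every $\Phi_q$. Choose $y\in K$ minimizing the $w^*$-lower semicontinuous function $y\mapsto\|yP\|$. Since $P$ commutes with $M$, minimality and \eqref{eq:corner} give
\begin{equation}\label{eq:minimal}
\|yP\|\le\|\Phi_q(y)P\|=\|\Phi_q(yP)\|\le\|qyPq\|
\end{equation}
for every nonzero projection $q\in M$.

Suppose that $b=(1-p)yp$ is nonzero for some projection $p\in M$. Then $E(b^*b)$ is a nonzero positive element of $pMp$. For some $\delta>0$, its spectral projection $q\le p$ for $[\delta,\infty)$ is nonzero. If $\xi$ is a unit vector in the range of the projection $Pq$, then \eqref{eq:E} gives
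\[
\|(1-p)y\xi\|^2=\|b\xi\|^2=\langle E(b^*b)\xi,\xi\rangle\ge\delta.
\]
As $q$ and $1-p$ are orthogonal,
\begin{equation}\label{eq:Pyth}
\|qy\xi\|^2\le\|y\xi\|^2-\|(1-p)y\xi\|^2\le\|yP\|^2-\delta.
\end{equation}
Thus $\|qyPq\|<\|yP\|$, contradicting \eqref{eq:minimal}.

Hence $(1-p)yp=0$ for every projection $p\in M$. Applying this to $p$ and to $1-p$ gives $yp=pyp=py$, and so $y\in M'$.
\end{proof}

\begin{thm}[Cameron--Smith]\label{thm:main}
Let a discrete group $G$ act on a factor $M$ by outer automorphisms.
\begin{itemize}
\item[\rm(i)] If $X\subseteq\cp$ is a $w^*$-closed $M$-bimodule and $x_g\ne0$ for some $x\in X$, then $g\in X$.
\item[\rm(ii)] The map $S\mapsto X_S$ is a bijection from the subsets of $G$ onto the $B$-closed $M$-bimodules in $\cp$.
\item[\rm(iii)] If $G$ has the $AP$, then an $M$-bimodule in $\cp$ is $w^*$-closed if and only if it is $B$-closed.
\end{itemize}
\end{thm}

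\begin{proof}
The space $Xg^{-1}$ is a $w^*$-closed $M$-bimodule on which $E$ is nonzero. By Lemma \ref{lem:min} and \eqref{eq:irr}, it contains a nonzero scalar. This proves (i).

It follows from (i) and Lemma \ref{lem:B}(ii) that every $w^*$-closed $M$-bimodule $X$ satisfies
\begin{equation}\label{eq:sandwich}
\spn\{mg:m\in M,\ g\in S\}\subseteq X\subseteq X_S,\qquad\text{where }S=X\cap G.
\end{equation}
If $X$ is a $B$-closed bimodule, then it is $w^*$-closed by Lemma \ref{lem:B}(i), and taking $B$-closures in \eqref{eq:sandwich} gives $X=X_S$. Since $X_S\cap G=S$ for every $S\subseteq G$, this proves (ii).

If $G$ has the $AP$, then by Lemma \ref{lem:AP} the span in \eqref{eq:sandwich} is $w^*$-dense in $X_S$. So every $w^*$-closed bimodule equals some $X_S$, and (iii) follows.
\end{proof}

\begin{rem}
Neither the group nor outerness appears in the proof of Lemma \ref{lem:min}. With $P$ taken to be the Jones projection, the proof applies to any factor $M$ in a von Neumann algebra $N$ that has a faithful normal conditional expectation onto $M$.
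\end{rem}

\section{Extension of isometries}\label{sec5}

Extension theorems for isometries of bimodules originate in work of Mercer on Cartan subalgebras \cite{Mer}; see \cite{CPZ} for the corrected form. In this section, $X$ is a $w^*$-closed $M$-bimodule with $M\subseteq X\subseteq N$. We consider a surjective linear isometry $\theta:X\to X$ which restricts to a $*$-automorphism of $M$ and satisfies
\begin{equation}\label{eq:theta}
\theta(m_1xm_2)=\theta(m_1)\theta(x)\theta(m_2),\qquad m_1,m_2\in M,\ x\in X.
\end{equation}
Note that $\theta^{-1}$ has the same properties.

Let $\V$ be the set of unitaries in $X$ that normalize $M$. For $v\in\V$ and $m\in M$, \eqref{eq:theta} gives
\begin{equation}\label{eq:cov}
\theta(v)\theta(m)=\theta(vmv^*)\theta(v).
\end{equation}
Thus $\theta(v)^*\theta(v)$ and $\theta(v)\theta(v)^*$ commute with $M$. They are positive and have norm one, so both equal $1$ by \eqref{eq:irr}, and $\theta(v)\in\V$. The same holds for $\theta^{-1}$, so $\theta(\V)=\V$.

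The next lemma shows that $\theta$ respects all relations among the elements of $\V$. The idea is to test the isometry on a cycle; compare the study of isometric automorphisms in \cite{DavP}.

\begin{lem}\label{lem:words}
If $a_i,b_i\in\V$ satisfy $a_1^*b_1\cdots a_n^*b_n=1$, then
\[
\theta(a_1)^*\theta(b_1)\cdots\theta(a_n)^*\theta(b_n)=1.
\]
\end{lem}

\begin{proof}
By \eqref{eq:cov} the second product commutes with $M$, so it is a scalar $\lambda$. There is nothing to prove if $G$ is trivial, so we may assume that $M$ is not of type I. Choose projections $f_1,\dots,f_n\in M$ with sum $1$, each of trace $1/n$ if $M$ is finite and each equivalent to $1$ otherwise. In both cases, the image of $f_1$ under any automorphism of $M$ is equivalent to every $f_i$.

Define $q_1=f_1$, $p_i=a_iq_ia_i^*$ and $q_{i+1}=b_i^*p_ib_i$. The hypothesis gives $q_{n+1}=q_1$, so indices may be read modulo $n$. Choose partial isometries $c_i,d_i\in M$ with initial projection $f_i$ and with final projections $q_i$ and $p_i$ respectively. Put
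\[
U=\sum_{i=1}^nd_i^*a_ic_i,\qquad V=\sum_{i=1}^nd_i^*b_ic_{i+1}.
\]
The $i$-th terms are partial isometries from $f_i$ to $f_i$ and from $f_{i+1}$ to $f_i$ respectively, so $U$ and $V$ are unitaries in $X$. We have $U^*V=\sum_ic_i^*a_i^*b_ic_{i+1}$, and hence
\begin{equation}\label{eq:cycle}
(U^*V)^n=\sum_{i=1}^nc_i^*(a_i^*b_i\cdots a_{i+n-1}^*b_{i+n-1})c_i=1.
\end{equation}
By \eqref{eq:theta} and \eqref{eq:cov}, the same calculation is valid with $\theta$ applied to every letter, except that each product in parentheses is now $\lambda$. Thus $\theta(U)$ and $\theta(V)$ are unitaries and $(\theta(U)^*\theta(V))^n=\lambda1$.

Take $\zeta$ in the spectrum of $U^*V$, so that $\zeta^n=1$. Since $\theta$ is isometric,
\[
\|\zeta1+\theta(U)^*\theta(V)\|=\|\theta(\zeta U+V)\|=\|\zeta1+U^*V\|=2.
\]
Therefore $\zeta$ lies in the spectrum of the unitary $\theta(U)^*\theta(V)$, and $\lambda=\zeta^n=1$.
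\end{proof}

\begin{thm}[Cameron--Smith]\label{thm:ext}
Let $X$ and $\theta$ be as above. If $X$ generates $\cp$ and $\theta$ is $w^*$-continuous, then $\theta$ has a unique extension to a $*$-automorphism of $\cp$.
\end{thm}

\begin{proof}
Let $G_0$ be the subgroup generated by $X\cap G$. By \eqref{eq:sandwich} and \eqref{eq:matrix}, the projection $\sum_{t\in G_0}P_t$ commutes with $X$. It then commutes with $N$, which forces $G_0=G$. Thus the group $\Gamma$ generated by $\V$ contains $G$, as well as the unitary group $\U(M)$.

Since $1\in\V$, every word in the elements of $\V$ and their inverses can be padded to the form in Lemma \ref{lem:words}. Applying that lemma to $\theta$ and $\theta^{-1}$, we see that $\theta|_{\V}$ extends to an automorphism $\sigma$ of $\Gamma$. For $w\in\Gamma$, the element $w^*E(w)$ commutes with $M$ and is therefore a scalar, so $E(w)=0$ unless $w\in\U(M)$. As $\sigma$ maps $\U(M)$ onto itself and agrees there with $\theta$,
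\begin{equation}\label{eq:Esigma}
E(\sigma(w))=\theta(E(w)),\qquad w\in\Gamma.
\end{equation}

The crossed product does not depend on the faithful normal representation of $M$. Taking $M$ in standard form \cite{Haa}, we may assume that $\theta(m)=RmR^*$ for $m\in M$, where $R$ is a unitary on $H$. By \eqref{eq:E} and \eqref{eq:Esigma}, the assignment
\[
w(\xi\otimes\delta_e)\mapsto\sigma(w)(R\xi\otimes\delta_e),\qquad w\in\Gamma,\ \xi\in H,
\]
preserves inner products. Both families of vectors are total in $\HH$, so it defines a unitary $W$, and $WwW^*=\sigma(w)$ for $w\in\Gamma$. Hence $\Theta=\mathrm{Ad}\,W$ is a $*$-automorphism of $N=\Gamma''$. It agrees with $\theta$ on $\V$, and so also on $M$.

It remains to show that the $w^*$-continuous $M$-bimodule map $D:X\to N$ given by $D(x)=\Theta^{-1}(\theta(x))-x$ is zero. If it is not, then for some $g\in G$ the $M$-bimodule map
\[
T:Xg^{-1}\to M,\qquad T(z)=E(D(zg)g^{-1}),
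\]
is nonzero. By Lemma \ref{lem:min} and \eqref{eq:irr}, we have $1\in Xg^{-1}$ and $T(1)\ne0$. This says that $g\in\V$ and $D(g)\ne0$, a contradiction. Thus $\Theta$ extends $\theta$. The extension is unique because $*$-automorphisms are normal and $X$ generates $N$.
\end{proof}

\end{document}
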